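\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Partial Blow-up and Exponentially Many Minimal Immersions with Prescribed Hopf Differential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
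We count the solutions of the Gauss equation
\[
\Delta u+1-e^{2u}-|q|^2e^{-2(k-1)u}=0
\]
on a closed hyperbolic surface of genus $g$, where $q$ is a small holomorphic $k$-differential. For $k=2$ the solutions are the equivariant minimal immersions into $\mathbb H^3$ with prescribed conformal structure and Hopf differential. For $k=3$ they are minimal Lagrangian immersions into $\C\mathbb H^2$. Two solutions were known in each case. For $k=2$ we prove that: (i) every small $q\ne0$ admits at least $g$ solutions; (ii) a generic small $q$ admits at least
\[
4^{g-1}\binom{2g-2}{g-1}-\binom{4g-4}{2g-2}
\]
solutions; (iii) as $q\to0$, the solutions either collapse or converge to solutions of a shadow system for branched hyperbolic metrics, and every admissible limit area occurs. For $k=3$ we obtain $2g-1$ solutions for every small $q\neq0$, and exponentially many for a generic one.

\tableofcontents

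\section{Introduction}

Let $\Sigma$ be a closed Riemann surface of genus $g\ge2$, and let $\sigma$ be its conformal metric of curvature $-1$. Fix $k\in\{2,3\}$ and put $\ell=k-1$. We denote by $\cQ$ the space of holomorphic $k$-differentials on $\Sigma$. The subject of this paper is the equation
\begin{equation}\label{eq:gauss}
\Delta u+1-e^{2u}-|q|^2e^{-2\ell u}=0\quad\text{on }\Sigma,\qquad q\in\cQ .
\end{equation}
The Laplacian and the pointwise norm $|q|$ are those of $\sigma$, and we write $\|q\|=\max_\Sigma|q|$. The equation says that the metric $h=e^{2u}\sigma$ has curvature $K_h=-1-|q|_h^2$.

For $k=2$, a solution provides the fundamental forms $h$ and $\operatorname{Re}q$ of a minimal immersion of the universal cover of $\Sigma$ into $\mathbb H^3$. The immersion is equivariant under a holonomy representation $\pi_1(\Sigma)\to PSL(2,\C)$. Equivalently, $\Sigma$ is a minimal surface in a hyperbolic $3$-manifold, which need not be complete. Uhlenbeck \cite{U} introduced \eqref{eq:gauss} to study such surfaces through their conformal structure and second fundamental form. Taubes \cite{Tau} showed that they form a smooth moduli space, which maps to the cotangent bundle of Teichm\"uller space. The solution sets of \eqref{eq:gauss} are the fibres of this map. For $k=3$, after $q$ is multiplied by a constant, \eqref{eq:gauss} is the equation of equivariant minimal Lagrangian immersions into $\C\mathbb H^2$ (see \cite{LM,HLL}).

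The basic question is how many solutions there are. Along a ray $tq$, Uhlenbeck found a branch of stable solutions which starts from $u=0$ and turns back at some $t=\tau_0$. Huang and Lucia \cite{HL} obtained a second solution, of mountain-pass type, for every $t\in(0,\tau_0)$. Huang, Loftin and Lucia \cite{HLL} did the same for $k=3$.

The work closest to ours is that of Huang, Lucia and Tarantello \cite{HLT}, for $k=2$. They showed that, as $t\to0$, the total extrinsic curvature of any family of solutions accumulates only at the values $4\pi m$ with $m\in\{0,\dots,g-1\}$. They described the possible limit metrics and the limit of the mountain-pass solution. They also used degree theory to solve the problem in which the total extrinsic curvature is prescribed and $t$ is free. This leaves open whether all values of $m$ occur, and how the number of solutions for one given differential depends on the genus. We know of no earlier result giving more than two solutions for general data. We show that all values occur, and that the number of solutions grows at least exponentially.

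To state the results, let $M=\ell(g-1)$ and define the \emph{mass} of a solution by
\[
\fm(u)=\frac{\ell}{4\pi}\int_\Sigma|q|^2e^{-2\ell u}.
\]
Since $|\Sigma|=4\pi(g-1)$, integration of \eqref{eq:gauss} gives
\begin{equation}\label{eq:area}
\Area(h)=\int_\Sigma e^{2u}=\frac{4\pi}{\ell}\bigl(M-\fm(u)\bigr).
\end{equation}
Thus $0<\fm(u)<M$ if $q\neq0$. We say that $u$ has \emph{type} $m\in\{0,\dots,M\}$ if $|\fm(u)-m|<\frac12$. As $q\to0$, the types correspond to three scenarios:
\begin{itemize}
\item[i)] Compactness, $m=0$: the metric $h$ converges to $\sigma$.
\item[ii)] Partial blow-up, $0<m<M$: the density $|q|^2e^{-2\ell u}$ concentrates at finitely many points, while $e^{2u}$ stays bounded and has a nonzero limit.
\item[iii)] Collapse, $m=M$: the metric $h$ tends to zero.
\end{itemize}

Partial blow-up is described by a \emph{shadow system}, which couples a singular equation with a balance condition at the singular points. For an effective divisor $D=\sum_jm_jp_j$ of degree less than $M$, the singular equation is
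\begin{equation}\label{eq:sing}
\Delta u_D+1-e^{2u_D}=\frac{4\pi}{\ell}\sum_jm_j\delta_{p_j}.
\end{equation}
Its unique solution gives the hyperbolic metric $h_D=e^{2u_D}\sigma$ with cone angles $2\pi(1+2m_j/\ell)$ (see \cite{He}). We formulate the balance condition for $k=2$. In a coordinate $z$ centred at $p_j$, write $h_D=e^{2\varphi}|dz|^2$ and $q=Q\,dz^2$.
\begin{itemize}
\item[(B)] \emph{For every $j$ and every $s\in\C$, all solutions of}
\[
y''=(\varphi_z^2-\varphi_{zz}+sQ)\,y
\]
\emph{are single-valued in a punctured neighbourhood of $p_j$.}
\end{itemize}
If $m_j=1$, then (B) implies the more familiar condition that $\log|Q|^2-2\varphi+4\log|z|$ is critical at $p_j$, provided $Q(0)\neq0$ (see Lemma~\ref{lem:simple}).

A solution $u$ is called \emph{non-degenerate} if the operator
\[
L_u=\Delta-2e^{2u}+2\ell|q|^2e^{-2\ell u}
\]
has trivial kernel. Define integers $d_m$ by $d_{-1}=0$ and
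\begin{equation}\label{eq:dm}
\sum_{m\ge0}d_mx^m=\frac{(1+x)^{2k(g-1)}}{(1-x)^{2g-1}}.
\end{equation}

\begin{thm}\label{thm:main}
There is $\varepsilon>0$, depending only on $\Sigma$ and $k$, such that the following statements hold in the punctured ball $\{q\in\cQ:0<\|q\|<\varepsilon\}$.
\begin{itemize}
\item[a)] For every $q$, each solution of \eqref{eq:gauss} has a type, and each of the types $0,1,\dots,M$ occurs.
\item[b)] For almost every $q$, the solutions are non-degenerate and finite in number. At least $d_m-d_{m-1}$ of them have type $m$, for $0\le m<M$, and at least $d_{M-1}$ have type $M$.
\item[c)] For $q$ in an open dense subset of full measure, there are at least $2d_{M-1}$ solutions.
\end{itemize}
\end{thm}

The next theorem describes the limits. The direction of $q_n$ may vary, so its zeros are allowed to collide.

\begin{thm}\label{thm:shadow}
Let $u_n$ solve \eqref{eq:gauss} for $q_n\ne0$, where $q_n\to0$. Along a subsequence, $q_n/\|q_n\|\to\hat q$ and $\fm(u_n)\to m\in\{0,\dots,M\}$, and one of the following holds.
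\begin{itemize}
\item[a)] $m=M$ and $u_n\to-\infty$ uniformly.
\item[b)] $m<M$, and there is an effective divisor $D=\sum_jm_jp_j$ of degree $m$ such that
\[
u_n\to u_D\ \text{ in }C^\infty_{loc}(\Sigma\setminus\supp D),\qquad
|q_n|^2e^{-2\ell u_n}\rightharpoonup\frac{4\pi}{\ell}\sum_jm_j\delta_{p_j}.
\]
If $k=2$, then $(D,\hat q)$ satisfies {\rm(B)}.
\end{itemize}
Conversely, for every $q\ne0$ and every $m\in\{0,\dots,M\}$, there is such a sequence with $q_n=t_nq$, $t_n>0$, and limit mass $m$.
\end{thm}

For minimal surfaces in $\mathbb H^3$ the count has a closed form.

\begin{cor}\label{cor:H3}
Let $k=2$. Every sufficiently small $q\neq0$ admits at least $g$ solutions. For small $q$ in an open dense set of full measure, the number of solutions is at least
\[
N_g=4^{g-1}\binom{2g-2}{g-1}-\binom{4g-4}{2g-2}\sim\Bigl(1-\frac1{\sqrt2}\Bigr)\frac{16^{\,g-1}}{\sqrt{\pi g}} .
\]
In particular $N_3=26$, $N_4=356$ and $N_5=5050$.
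\end{cor}

\begin{cor}\label{cor:CH2}
Let $k=3$. Every sufficiently small $q\ne0$ admits at least $2g-1$ solutions. For small $q$ in an open dense set of full measure, the number of solutions is at least
\[
2\sum_{j=0}^{2g-3}\binom{6g-6}{2g-3-j}\binom{2g-2+j}{j}.
\]
This is $18$ for $g=2$ and $1530$ for $g=3$.
\end{cor}

In contrast, uniqueness holds if the surface is required to be incompressible in a complete manifold.

\begin{cor}\label{cor:unique}
Let $k=2$. For every sufficiently small $q\neq0$, exactly one solution has discrete and faithful holonomy.
\end{cor}

We do not claim that the lower bounds are sharp. For exceptional $q$ we prove only the linear bound $M+1$. For $k=g=2$ our bound equals the known value $2$.

Our approach adapts the treatment of partial blow-up in the $SU(3)$ Toda system by Hu, Ahmedou and Bartsch \cite{HAB}; see also \cite{DPR,LLWY}. There one component concentrates and acts as a singular source for the other. The resulting shadow system is studied by a deformation to a decoupled problem and by transversality. Here the two exponentials in \eqref{eq:gauss} play the roles of the two components.

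Unlike \cite{HAB}, we do not glue bubbles onto a non-degenerate solution of the shadow system. We use the singular limit to separate the types, uniformly in the direction of $q$. We then show that the Leray--Schauder degree of each type is a difference of two degrees of the decoupled equation, and these were computed by Chen and Lin \cite{CL}. The principle that a jump of the degree counts blow-up solutions comes from \cite{Li,CL}. It has the advantage that no information is needed on the fine structure of the bubbles, even at the zeros of $q$.

\section{Preliminary}

Integrals are taken over $\Sigma$ with respect to $\sigma$, unless stated otherwise. We write $\bar u$ for the mean of $u$, and set
\[
X=\Bigl\{w\in H^1(\Sigma):\int w=0\Bigr\},\qquad\|w\|_X=\|\nabla w\|_{L^2}.
\]
The letter $C$ denotes constants which may change from line to line.

\subsection{Local coordinates and the Green's function}

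In a holomorphic coordinate $z$, write $h=e^{2\varphi}|dz|^2$ and $q=Q\,dz^k$. Then \eqref{eq:gauss} becomes
\begin{equation}\label{eq:local}
4\varphi_{z\bar z}=e^{2\varphi}+|Q|^2e^{-2\ell\varphi}.
\end{equation}
Let $G$ be the Green's function of $-\Delta$ with mean zero. It is bounded from below.

\begin{lem}\label{lem:basic}
Every solution of \eqref{eq:gauss} satisfies
\[
u\le0,\qquad u\le\bar u+C,\qquad\|u-\bar u\|_{W^{1,3/2}}\le C,\qquad |\Sigma|e^{2\bar u}\le\Area(h)\le Ce^{2\bar u},
\]
where $C$ depends only on $\Sigma$.
\end{lem}

\begin{proof}
At a maximum point of $u$ the equation gives $e^{2u}\le1$. The function $f=e^{2u}+|q|^2e^{-2\ell u}$ is positive, has integral $|\Sigma|$, and satisfies $u(x)-\bar u=-\int G(x,\cdot)f$. This gives the second and third bounds. The last one follows from the second bound and Jensen's inequality.
\end{proof}

\subsection{The singular mean field equation}

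Fix $q\ne0$ and put $W=|q|^2$. Let $n(p)$ be the order of vanishing of $q$ at $p$. In a coordinate centred at $p$, the function $W$ is $|z|^{2n(p)}$ times a smooth positive function. Consider
\begin{equation}\label{eq:mf}
-\Delta w=\rho\Bigl(\frac{VWe^w}{\int VWe^w}-\frac1{|\Sigma|}\Bigr),\qquad w\in X .
\end{equation}
We use two known results. The first is due to Brezis--Merle \cite{BM}, Li--Shafrir \cite{LS}, Li \cite{Li} and Bartolucci--Tarantello \cite{BT}.

\begin{thm}\label{thm:BT}
Let $w_n$ solve \eqref{eq:mf} with a bounded sequence $\rho_n\ge0$ and positive functions $V_n$ such that $\log V_n$ is bounded in $C^1(\Sigma)$. If $\|w_n\|_X\to\infty$, then there is a finite nonempty set $B$ such that, along a subsequence,
\[
\rho_n\frac{V_nWe^{w_n}}{\int V_nWe^{w_n}}\rightharpoonup\sum_{p\in B}8\pi\bigl(1+n(p)\bigr)\delta_p .
\]
\end{thm}

The second is the degree formula of Chen and Lin \cite{CL}, in the form given in \cite[Theorem B]{LLYZ}.

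\begin{thm}\label{thm:CL}
Let $V=1$ and $8\pi m<\rho<8\pi(m+1)$, where $m\geq0$ is an integer. The Leray--Schauder degree of \eqref{eq:mf} on a large ball of $X$ is the number $d_m(q)$ defined by
\begin{equation}\label{eq:CL}
\sum_{m\ge0}d_m(q)x^m=(1-x)^{1-2g}\prod_{p\in\Sigma}\bigl(1+x+\dots+x^{n(p)}\bigr).
\end{equation}
\end{thm}

We put $d_{-1}(q)=0$. Multiplying \eqref{eq:CL} by $1-x$ and using $g\ge2$, we see that
\begin{equation}\label{eq:positive}
d_m(q)-d_{m-1}(q)>0\qquad\text{for all }m\ge0 .
\end{equation}
The differential $q$ has $2k(g-1)$ zeros, counted with multiplicity. If they are all simple, then $d_m(q)$ is the number $d_m$ of \eqref{eq:dm}.

\subsection{A family of flat connections}

We recall the classical zero-curvature form of \eqref{eq:local} (compare \cite{Bo,LM}). Let $E_{ij}$ be the $k\times k$ matrix units, and put
\[
H=\ell(E_{11}-E_{kk}),\qquad E=\sqrt\ell\,\sum_{i=1}^{\ell}E_{i,i+1},\qquad P=\sqrt\ell\,E_{k1}.
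\]
For $k=2,3$ one checks that
\[
[E,E^T]=[P^T,P]=H,\qquad[H,E]=2E,\qquad[H,P]=-2\ell P,\qquad[E^T,P]=0 .
\]
For $a\in\C\setminus\{0\}$ define
\begin{equation}\label{eq:lax}
\begin{aligned}
A&=\tfrac12\bigl(-\varphi_zH+e^\varphi E+aQe^{-\ell\varphi}P\bigr),\\
A'&=\tfrac12\bigl(\varphi_{\bar z}H+e^\varphi E^T-a^{-1}\bar Qe^{-\ell\varphi}P^T\bigr).
\end{aligned}
\end{equation}
Since $Q$ is holomorphic, these relations and their transposes give
\[
A_{\bar z}-A'_z+[A,A']=\Bigl(-\varphi_{z\bar z}+\tfrac14e^{2\varphi}+\tfrac14|Q|^2e^{-2\ell\varphi}\Bigr)H .
\]
Hence, if $\varphi$ solves \eqref{eq:local} in a disc, the linear system $d\Psi=(A\,dz+A'd\bar z)\Psi$ has trivial holonomy along every loop in the disc, for every $a\neq0$.

\section{The shadow system}

We now prove the compactness part of Theorem~\ref{thm:shadow}. The local masses are determined by a holonomy argument, a device used for Toda systems in \cite{LWYZ}. The balance condition comes from rescaling the parameter $a$ together with $q$, in the manner of Gaiotto's conformal limit \cite{Ga}.

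\begin{prop}\label{prop:shadow}
Every sequence as in Theorem~\ref{thm:shadow} has a subsequence satisfying a) or b).
\end{prop}

\begin{proof}
Put $t_n=\|q_n\|$. We may assume that $q_n/t_n\to\hat q$ and $\fm(u_n)\to m\in[0,M]$. If $m=M$, then \eqref{eq:area} and Lemma~\ref{lem:basic} give a). Assume from now on that $m<M$. The same two facts show that $u_n$ is bounded in $W^{1,3/2}$.

\smallskip
\emph{Step 1. The singular equation.} Let $\nu_n=|q_n|^2e^{-2\ell u_n}$. Along a subsequence, $u_n\to u$ in $L^1$ and almost everywhere, and $\nu_n$ converges weakly to a finite measure $\nu$. Since $u_n\le0$, we may pass to the limit in the equation:
\[
\Delta u+1-e^{2u}=\nu .
\]
Let $B$ be the finite set of points $p$ with $\nu(\{p\})\ge\pi/\ell$. A point outside $B$ lies in a coordinate disc $U$ with $\int_U\nu_n<\pi/\ell$ for large $n$. Let $\zeta_n$ solve
\[
-\Delta\zeta_n=2\ell\nu_n\ \text{ in }U,\qquad\zeta_n=0\ \text{ on }\partial U .
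\]
The right-hand side has $L^1$ norm less than $2\pi$. By the Brezis--Merle inequality \cite[Theorem 1]{BM}, $e^{|\zeta_n|}$ is bounded in $L^{3/2}(U)$. The function $-2\ell u_n-\zeta_n$ is bounded in $L^1(U)$, and its Laplacian $2\ell(1-e^{2u_n})$ is uniformly bounded. It is therefore locally bounded in $U$. Consequently
\[
\nu_n\le Ct_n^2e^{\zeta_n}\to0\quad\text{in }L^{3/2}_{loc}(U).
\]
Thus $u_n$ is bounded in $W^{2,3/2}_{loc}(U)$, hence locally uniformly, and elliptic regularity applies. We conclude that
\[
u_n\to u\ \text{ in }C^\infty_{loc}(\Sigma\setminus B),\qquad\nu=\sum_{p\in B}2\pi\gamma_p\delta_p,\quad\gamma_p>0 .
\]

\smallskip
\emph{Step 2. The limit connections.} Fix $p\in B$ and a coordinate disc centred at $p$ which contains no other point of $B$. Write $e^{2u}\sigma=e^{2\varphi}|dz|^2$ and $\hat q=\hat Q\,dz^k$. Then
\[
\varphi=\gamma_p\log|z|+\psi,\qquad4\psi_{z\bar z}=e^{2\varphi}\in L^\infty ,
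\]
so $\psi$ is of class $C^1$. For $s\neq0$, use \eqref{eq:lax} for the $n$-th solution with $a=s/t_n$. Then $aQ_n\to s\hat Q$ and $a^{-1}\bar Q_n\to0$. The connection forms therefore converge, locally uniformly in the punctured disc, to
\[
\omega^s=\tfrac12\bigl(-\varphi_zH+e^\varphi E+s\hat Qe^{-\ell\varphi}P\bigr)dz+\tfrac12\bigl(\varphi_{\bar z}H+e^\varphi E^T\bigr)d\bar z .
\]
Holonomy along a fixed loop depends continuously on the connection form. Hence $\omega^s$ has trivial holonomy along every loop in the punctured disc. By continuity in $s$, this also holds for $s=0$.

\smallskip
\emph{Step 3. Quantization.} On the circle $z=re^{i\theta}$ we have
\[
\omega^0=\Bigl(-\frac{i\gamma_p}2H+O(r)\Bigr)d\theta .
\]
Letting $r\to0$ gives $\exp(-i\pi\gamma_pH)=I$. Since $\ell$ is an eigenvalue of $H$, we get $\gamma_p=2m_p/\ell$ with a positive integer $m_p$. So $u=u_D$ for $D=\sum_pm_pp$, and
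\[
m=\frac\ell{4\pi}\,\nu(\Sigma)=\sum_pm_p=\deg D .
\]

\smallskip
\emph{Step 4. The balance condition.} Let $k=2$. The system $d\Psi=\omega^s\Psi$ has two independent single-valued solutions $\Psi=(\Psi_1,\Psi_2)^T$ in the punctured disc. For each of them set
\[
y=e^{-\varphi/2}\Psi_1,\qquad\chi=\tfrac12e^{\varphi/2}\Psi_2 .
\]
The system gives
\[
y_{\bar z}=0,\qquad y_z=-\varphi_zy+\chi,\qquad\chi_z=\varphi_z\chi+\tfrac s4\hat Qy .
\]
Thus $y$ is holomorphic, determines $\Psi$, and satisfies $y''=(\varphi_z^2-\varphi_{zz}+\frac s4\hat Q)y$. We have found two independent single-valued solutions of this equation. As $s$ is arbitrary, (B) follows.
\end{proof}

\begin{lem}\label{lem:simple}
Let $k=2$ and $m_j=1$, and write $\varphi=2\log|z|+\psi$ near $p_j$. Then {\rm(B)} implies $Q'(0)=2\psi_z(0)Q(0)$.
\end{lem}

\begin{proof}
The function $\psi$ is smooth, because $4\psi_{z\bar z}=|z|^4e^{2\psi}$. The coefficient in (B) is holomorphic for $z\ne0$ and has an expansion
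\[
2z^{-2}+c_{-1}z^{-1}+c_0+c_1z+\cdots .
\]
Here $c_{-1}=2\psi_z(0)$, and $c_0$, $c_1$ are affine in $s$ with slopes $Q(0)$, $Q'(0)$. The exponents at $0$ are $-1$ and $2$. By (B), there is a solution $z^{-1}(1+y_1z+y_2z^2+\cdots)$ without logarithm. The recursion for its coefficients reads
\[
-2y_1=c_{-1},\qquad-2y_2=c_{-1}y_1+c_0,\qquad0=c_{-1}y_2+c_0y_1+c_1 .
\]
Hence $\frac14c_{-1}^3-c_{-1}c_0+c_1=0$ for all $s$. The coefficient of $s$ gives the claim.
\end{proof}

By Proposition~\ref{prop:shadow}, we can fix $\varepsilon>0$ such that
\begin{equation}\label{eq:gap}
\fm(u)\notin\tfrac12+\Z\quad\text{for every solution $u$ of \eqref{eq:gauss} with }0<\|q\|<\varepsilon .
\end{equation}

\section{The reduced problem and its degree}

Throughout this section, $q$ is fixed with $0<\|q\|<\varepsilon$. We put $W=|q|^2$ and $\rho^*=8\pi M=2\ell|\Sigma|$.

\subsection{The mass as an unknown}

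For $w\in X$ and $\rho,\mu\ge0$, let $\cT(w,\rho,\mu)\in X$ be the solution of
\[
-\Delta\cT=\rho\Bigl(\frac{We^w}{\int We^w}-\frac1{|\Sigma|}\Bigr)+\mu\Bigl(\frac{e^{-w/\ell}}{\int e^{-w/\ell}}-\frac1{|\Sigma|}\Bigr).
\]
For $\rho\in[0,\rho^*]$ set $\cT_\rho(w)=\cT(w,\rho,\rho^*-\rho)$ and
\[
\Theta(w,\rho)=\frac{\rho}{2\ell\int We^w}\Bigl(\frac{\rho^*-\rho}{2\ell\int e^{-w/\ell}}\Bigr)^{\ell}.
\]
Since $\log W$ is integrable, Jensen's inequality bounds both denominators from below on $X$. By the Moser--Trudinger inequality, $\cT$ and $\Theta$ are compact maps of class $C^1$. We define
\[
\cZ=\{(w,\rho)\in X\times[0,\rho^*]:w=\cT_\rho(w)\},\qquad
\cF(w,\rho)=\bigl(w-\cT_\rho(w),\ \Theta(w,\rho)-1\bigr).
\]
The map $\cF$ is a compact perturbation of the identity of $X\times\R$.

\begin{lem}\label{lem:equiv}
For $t>0$, the solutions $u$ of \eqref{eq:gauss} with differential $tq$ correspond bijectively to the points $(w,\rho)\in\cZ$ with $\Theta(w,\rho)=t^2$. Under this correspondence, $\rho=8\pi\fm(u)$. If $t=1$ and $u$ is non-degenerate, then $D\cF(w,\rho)$ is invertible.
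\end{lem}

\begin{proof}
With $v=-2\ell u$, the equation for $tq$ reads
\begin{equation}\label{eq:v}
-\Delta v=2\ell\bigl(t^2We^v+e^{-v/\ell}-1\bigr).
\end{equation}
For $(w,\rho)\in X\times(0,\rho^*)$, define $c=c(w,\rho)\in\R$ by
\[
2\ell e^{-c/\ell}\int e^{-w/\ell}=\rho^*-\rho ,
\]
and put $v=w+c$. Then $2\ell\,\Theta\int We^v=\rho$, and we have the identity
\begin{equation}\label{eq:identity}
-\Delta v-2\ell\bigl(\Theta We^v+e^{-v/\ell}-1\bigr)=-\Delta\bigl(w-\cT_\rho(w)\bigr).
\end{equation}
A point of $\cZ$ with $\Theta=t^2$ has $0<\rho<\rho^*$, and so it gives a solution of \eqref{eq:v}. Conversely, let $v$ solve \eqref{eq:v}, and put $w=v-\bar v$ and $\rho=2\ell t^2\int We^v=8\pi\fm(u)$. By \eqref{eq:area}, $c(w,\rho)=\bar v$. It follows that $\Theta=t^2$, and \eqref{eq:identity} gives $(w,\rho)\in\cZ$.

Now let $t=1$ and $(\dot w,\dot\rho)\in\ker D\cF(w,\rho)$. Differentiating \eqref{eq:identity} gives $L_u(\dot w+\dot c)=0$. If $u$ is non-degenerate, then $\dot w=0$ and $\dot c=0$. Since $\partial_\rho c\neq0$, also $\dot\rho=0$. As $D\cF$ is Fredholm of index zero, it is invertible.
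\end{proof}

\subsection{Deformation to the decoupled equation}

For $k=2$, the content of this subsection is essentially the prescribed-mass theory of \cite{HLT}. We include the short proofs.

\begin{lem}\label{lem:apriori}
Let $w_n=\cT(w_n,\rho_n,\mu_n)$, where $\rho_n,\mu_n\ge0$ and $\rho_n+\mu_n\le\rho^*$. If $\|w_n\|_X\to\infty$, then along a subsequence
\[
\rho_n\to8\pi j\ \text{ for some integer }j\ge1,\qquad\int We^{w_n}\to\infty .
\]
\end{lem}

\begin{proof}
The function $f_n=\mu_ne^{-w_n/\ell}/\int e^{-w_n/\ell}$ attains its maximum at a minimum point of $w_n$. There $-\Delta w_n\le0$, and the equation gives
\[
0\le f_n\le\frac{\rho_n+\mu_n}{|\Sigma|}\le2\ell .
\]
Hence the solution $\eta_n\in X$ of $-\Delta\eta_n=f_n-\bar f_n$ is bounded in $C^1(\Sigma)$. The function $w_n-\eta_n$ solves \eqref{eq:mf} with $V=e^{\eta_n}$. By Theorem~\ref{thm:BT}, along a subsequence $\rho_n\to8\pi j$ with $j\geq1$, and the probability measures $We^{w_n}/\int We^{w_n}$ concentrate on a finite set $B$.

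Green's formula gives $w_n\ge-C$. So the integral of $We^{w_n}$ over a fixed closed disc disjoint from $B$ is bounded below by a positive constant. Its ratio to $\int We^{w_n}$ tends to zero. Therefore $\int We^{w_n}\to\infty$.
\end{proof}

\begin{lem}\label{lem:fixedmass}
If $0\le m<M$ and $8\pi m<\rho<8\pi(m+1)$, then the degree of $I-\cT_\rho$ on a large ball of $X$ is $d_m(q)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:apriori}, the fixed points of $\cT(\cdot,\rho,\mu)$ are bounded uniformly for $\mu\in[0,\rho^*-\rho]$. At $\mu=0$ the degree is given by Theorem~\ref{thm:CL}.
\end{proof}

\subsection{The degree of each type}

Lemma~\ref{lem:apriori} and the bound $\Theta\le C/\int We^w$ provide $R>0$ such that
\begin{equation}\label{eq:R}
(w,\rho)\in\cZ,\ \|w\|_X\ge R\quad\Longrightarrow\quad\Theta(w,\rho)<1\ \text{ and }\ \dist(\rho,8\pi\Z)<\pi .
\end{equation}
For $0\le m\le M$ put
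\[
\Omega_m=\bigl\{(w,\rho):\ \|w\|_X<R,\ \ 0<\rho<\rho^*,\ \ |\rho-8\pi m|<4\pi\bigr\}.
\]
By Lemma~\ref{lem:equiv} and \eqref{eq:R}, the zeros of $\cF$ in $\Omega_m$ correspond exactly to the solutions of \eqref{eq:gauss} of type $m$.

\begin{prop}\label{prop:degree}
The map $\cF$ has no zero on $\partial\Omega_m$, and
\[
\deg(\cF,\Omega_m,0)=
\begin{cases}
d_m(q)-d_{m-1}(q),&0\le m<M,\\
-d_{M-1}(q),&m=M.
\end{cases}
\]
\end{prop}

\begin{proof}
Let $\beta(\rho)=-\cos(\rho/4)$. We claim that $\Theta-1$ and $\beta$ are nonzero and have the same sign at every point of $\cZ\cap\partial\Omega_m$. There are three cases.
\begin{itemize}
\item If $\|w\|_X=R$, then both are negative by \eqref{eq:R}.
\item If $\rho=0$ or $\rho=\rho^*$, then both are equal to $-1$.
\item If $\rho=8\pi m\pm4\pi\in(0,\rho^*)$, then $\beta=1$ and $\Theta>0$. If $\Theta\le1$, Lemma~\ref{lem:equiv} gives a solution of mass $m\pm\frac12$ for the differential $\sqrt\Theta\,q$. This contradicts \eqref{eq:gap}. Hence $\Theta>1$.
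\end{itemize}
It follows that the homotopy
\[
\bigl(w-\cT_\rho(w),\ (1-\tau)(\Theta-1)+\tau\beta(\rho)\bigr),\qquad\tau\in[0,1],
\]
has no zero on $\partial\Omega_m$. It remains to compute the degree of $(w-\cT_\rho(w),\beta(\rho))$.

Its zeros in $\Omega_m$ lie on the slices $\rho=\rho_\pm:=8\pi m\pm2\pi$. The slice $\rho_-$ is absent when $m=0$, and the slice $\rho_+$ is absent when $m=M$. By excision, we may treat each slice separately in a thin neighbourhood. There we deform $\cT_\rho$ to $\cT_{\rho_\pm}$ by moving the parameter linearly, which does not change the zeros. By the product formula, the slice contributes
\[
\operatorname{sign}\beta'(\rho_\pm)\cdot\deg\bigl(I-\cT_{\rho_\pm},\{\|w\|_X<R\},0\bigr).
\]
We have $\beta'(\rho_\pm)=\pm\frac14$. By \eqref{eq:R}, the ball contains all fixed points of $\cT_{\rho_\pm}$. Lemma~\ref{lem:fixedmass} now shows that the contributions are $d_m(q)$ and $-d_{m-1}(q)$.
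\end{proof}

\section{Generic non-degeneracy}

In \cite{HAB}, non-degeneracy is obtained by varying the potentials in an infinite-dimensional space. Here only the finite-dimensional parameter $q$ is available. A Bochner argument shows that it is enough. The smoothness of the total solution space is not new: see \cite{Tau}, and \cite{GU,HLT2} for the related Donaldson functional. We give a direct proof of the statement that we need.

\begin{prop}\label{prop:generic}
For almost every $q\in\cQ$, all solutions of \eqref{eq:gauss} are non-degenerate.
\end{prop}

\begin{proof}
Let $\cG:\cQ\times H^2(\Sigma)\to L^2(\Sigma)$ be the smooth map given by the left-hand side of \eqref{eq:gauss}. Its derivative in $u$ is the self-adjoint Fredholm operator $L_u$. We claim that $D\cG$ is onto at every zero $(q,u)$.

The range is closed, so let a real function $\phi$ be orthogonal to it. Then $L_u\phi=0$, and $\phi$ is smooth. In the rest of the proof, all norms and integrals refer to $h=e^{2u}\sigma$, and we put $b=|q|_h^2$. Testing $L_u\phi=0$ with $\phi$ gives
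\begin{equation}\label{eq:kernel}
\int|\nabla\phi|^2+2\int\phi^2=2\ell J,\qquad J:=\int b\,\phi^2 .
\end{equation}
Orthogonality to the variations of $q$ in the directions $\dot q$ and $i\dot q$ gives
\begin{equation}\label{eq:orth}
\int\langle\phi q,\dot q\rangle=0\qquad\text{for all }\dot q\in\cQ .
\end{equation}

For a smooth $j$-differential $S\,dz^j$, with $h=e^{2\varphi}|dz|^2$, define
\[
\nabla_+S=2(S_z-2j\varphi_zS)\,dz^{j+1},\qquad\nabla_-S=2e^{-2\varphi}S_{\bar z}\,dz^{j-1}.
\]
These operators are globally defined and elliptic. Direct computation gives $\nabla_+^*=-\nabla_-$ and $\nabla_-\nabla_+-\nabla_+\nabla_-=2jK_h$. Since $K_h=-1-b$, we obtain
\begin{equation}\label{eq:bochner}
\int|\nabla_+S|^2=\int|\nabla_-S|^2+2j\int(1+b)|S|^2 .
\end{equation}
The kernel of $\nabla_-$ on $k$-differentials is $\cQ$. By \eqref{eq:orth} and the Fredholm alternative, $\phi q=\nabla_+S$ for a smooth $\ell$-differential $S$. Then \eqref{eq:bochner} gives $2\ell\int b|S|^2\le J$. Since $q$ is holomorphic, $|\nabla_-(\phi q)|=\sqrt b\,|\nabla\phi|$. Therefore
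\[
J=\int\langle\phi q,\nabla_+S\rangle=-\int\langle\nabla_-(\phi q),S\rangle
\le\Bigl(\int|\nabla\phi|^2\Bigr)^{1/2}\Bigl(\frac J{2\ell}\Bigr)^{1/2}.
\]
So $2\ell J\le\int|\nabla\phi|^2$, and \eqref{eq:kernel} forces $\phi=0$. This proves the claim.

Thus $\cG^{-1}(0)$ is a smooth second countable manifold of the same dimension as $\cQ$. The critical points of its projection to $\cQ$ are exactly the degenerate solutions. Sard's theorem completes the proof.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\varepsilon$ as in \eqref{eq:gap}. Then every solution has a type. By \eqref{eq:positive}, all the degrees in Proposition~\ref{prop:degree} are nonzero. This proves a).

The linear system of holomorphic $k$-differentials has no base point. By Bertini's theorem, almost every $q$ has only simple zeros, so that $d_m(q)=d_m$. By Proposition~\ref{prop:generic}, we may also assume that all solutions are non-degenerate. Lemma~\ref{lem:equiv} shows that each zero of $\cF$ is then isolated and has index $\pm1$. The zeros in $\Omega_m$ form a compact set. They are therefore finite in number, and there are at least $|\deg(\cF,\Omega_m,0)|$ of them. This proves b).

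The lower bounds in b) add up to
\[
\sum_{m=0}^{M-1}(d_m-d_{m-1})+d_{M-1}=2d_{M-1}.
\]
By the implicit function theorem, the set of $q$ admitting at least $2d_{M-1}$ non-degenerate solutions is open. By b), it has full measure in the ball, and so it is dense there. This proves c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
The first part is Proposition~\ref{prop:shadow}. For the converse, let $t_n\to0$ with $t_n>0$. Theorem~\ref{thm:main} a) gives solutions $u_n$ of type $m$ for $t_nq$, when $n$ is large. Every limit of $\fm(u_n)$ is an integer in $[m-\frac12,m+\frac12]$, and hence equals $m$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:H3} and \ref{cor:CH2}]
Apply Theorem~\ref{thm:main} with $M=g-1$ and $M=2g-2$, respectively. For $k=2$, the value of $2d_{g-2}$ is computed in Lemma~\ref{lem:comb}, and its asymptotic form follows from Stirling's formula. For $k=3$, expand the two factors of \eqref{eq:dm}.
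\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
The operator $\Delta-2$ is invertible. So for small $q$ there is exactly one solution in a fixed small $C^{2,\alpha}$ neighbourhood of $0$. Its principal curvatures $\pm|q|_h$ lie in $(-1,1)$, and hence its holonomy is quasi-Fuchsian by \cite{U}.

It remains to show the following: if $q_n\to0$ and the solutions $u_n$ have discrete and faithful holonomies $\varrho_n$, then $u_n\to0$ smoothly. Pass to a subsequence as in Theorem~\ref{thm:shadow}.

In case a), the induced metrics tend to zero uniformly. The images under $\varrho_n$ of a fixed finite generating set of $\pi_1(\Sigma)$ then move some point of $\mathbb H^3$ by a distance tending to zero. By the Margulis lemma, $\varrho_n(\pi_1(\Sigma))$ is virtually nilpotent for large $n$. This is impossible, since $\varrho_n$ is faithful.

In case b), the fundamental forms converge smoothly to $(h_D,0)$ away from $\supp D$. The generators of $\pi_1(\Sigma)$ can be represented by loops avoiding $\supp D$. Hence, after conjugation, $\varrho_n$ converges to the holonomy $\varrho:\pi_1(\Sigma)\to PSL(2,\R)$ of the branched hyperbolic metric $h_D$. This metric has total branching order $2m$, so the Euler number of $\varrho$ has absolute value $2g-2-2m$ (see \cite{Tan}). On the other hand, a limit of discrete and faithful representations of $\pi_1(\Sigma)$ is discrete and faithful \cite{Jo}. Thus $\varrho$ is Fuchsian and has Euler number $\pm(2g-2)$. It follows that $m=0$, so $D=0$ and $u_n\to0$ smoothly.
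\end{proof}

\section{Appendix}

\begin{lem}\label{lem:comb}
Let $k=2$ and $n=g-1$. Then
\[
d_n+d_{n-1}=4^n\binom{2n}{n},\qquad d_n-d_{n-1}=\binom{4n}{2n}.
\]
In particular, $2d_{g-2}=N_g$.
\end{lem}

\begin{proof}
Let $\Phi(x)=(1+x)^4/(1-x)^2$, and write $[x^n]$ for the coefficient of $x^n$. By \eqref{eq:dm},
\[
d_n+d_{n-1}=[x^n]\,\frac{1+x}{1-x}\,\Phi^n,\qquad d_n-d_{n-1}=[x^n]\,\Phi^n .
\]
Put $y=x/\Phi(x)$. For any power series $F$, Lagrange's inversion formula gives
\[
\sum_{n\ge0}y^n\,[x^n](F\Phi^n)=\frac{F(x)}{1-x\Phi'(x)/\Phi(x)}=F(x)\,\frac{1-x^2}{1-6x+x^2}.
\]
Since $1-16y=(1-6x+x^2)^2/(1+x)^4$, the choice $F=(1+x)/(1-x)$ yields
\[
(1-16y)^{-1/2}=\sum_{n\geq0}4^n\binom{2n}ny^n .
\]
This is the first identity. For the second, put $x=r^2$, so that $1\mp4\sqrt y=(1\mp2r-r^2)^2/(1+r^2)^2$. Then
\[
\sum_{n\ge0}\binom{4n}{2n}y^n=\tfrac12\Bigl((1-4\sqrt y)^{-1/2}+(1+4\sqrt y)^{-1/2}\Bigr)=\frac{1-x^2}{1-6x+x^2},
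\]
which is the series obtained from $F=1$.
\end{proof}

\end{document}
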